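\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\id{\mathbbm{1}}

\title{Lower Tails for Random Translates in Minkowski Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balister, Bollob\'as, Leader and Tiba proved that, among sets $A,B\subseteq\R^d$ of prescribed volumes, balls minimize the expected volume of the sum of $A$ with $n$ random points of $B$. We show that balls control the whole lower tail of this volume. For $d\ge2$, every exponential moment of its shortfall below the mean for balls is bounded by the corresponding moment for balls, up to a dilation that depends only on $d$. We also obtain tail bounds of optimal order, the sharp large deviation rate with an error term of optimal order, and a dimension-free bound on negative moments.
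\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$ and $B$ are subsets of $\R^d$ of finite positive volume, and $A^*$ and $B^*$ are the centred balls of the same volumes. One form of the Brunn--Minkowski inequality is $|A+B|\ge|A^*+B^*|$. What survives if $B$ is replaced by a finite sample? Take independent uniform points $b_1,b_2,\dots$ of $B$, put
\[
 V_n=|A+\{b_1,\dots,b_n\}|,
\]
and define $V_n^*$ in the same way from $A^*$ and $B^*$. Balister, Bollob\'as, Leader and Tiba gave the following answer.

\begin{thm}[\cite{BBLT}]\label{mean}
For all $d$, $n$, $A$ and $B$ we have $\E V_n\ge\E V_n^*$.
\end{thm}

This does not say that $V_n$ is usually large. For general measurable sets a single rare point can contribute as much as $|A|$, however large $n$ is, so $V_n$ can fluctuate far more than $V_n^*$. Our main result is that, below the level $\E V_n^*$, it cannot do so by more than a dimensional factor.

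\begin{thm}\label{main}
For each $d\ge2$ there is a constant $C=C(d)$ such that, for all $n$, $A$ and $B$ and all $\lambda\ge0$,
\[
 \E\exp\big(\lambda(\E V_n^*-V_n)\big)\le\E\exp\big(C\lambda(\E V_n^*-V_n^*)\big).
\]
\end{thm}

The terms of first order in $\lambda$ give back Theorem~\ref{mean}. For $\lambda>0$ the theorem says that any Chernoff bound for a shortfall $t$ for balls holds, with $Ct$ in place of $t$, for all sets. Nothing is assumed about $n$, the volumes, or the regularity of the sets.

When $|B|/|A|$ is bounded above, the tail has a simple form. Write
\[
 Y_n=V_n-|A|,\qquad m_n=\E V_n^*-|A|,\qquad W=|A^*+B^*|-|A|.
\]

\begin{cor}\label{tail}
Suppose that $|B|\le K|A|$ and $n\ge2$. For $t\ge0$ let $I=\min\{t^2n^{(d+3)/(d+1)},\,tn\}$. Then
\[
 \Prb(V_n\le\E V_n^*-tW)\le e^{-cI}.
\]
For balls this probability is at least $e^{-CI}$ whenever $n^{-(d+3)/(2d+2)}\le t\le m_n/(2W)$. Here $c,C>0$ depend only on $d$ and $K$.
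\end{cor}

By the Borel--Cantelli lemma, almost surely $V_n\ge\E V_n^*-O(n^{-(d+3)/(2d+2)}\sqrt{\log n})$. For $d\ge2$ the error is $o(n^{-2/(d+1)})$. So the two-term lower bound for $\E V_n$ in \cite[Corollary~1.2]{BBLT} holds almost surely for $V_n$ itself, with the same constant.

Further out in the tail we can find the exact exponential rate.

\begin{thm}\label{large}
Suppose that $d,n\ge2$ and $|B|\le K|A|$. For $0<\theta\le1$ we have
\[
 \Prb\big(V_n^{1/d}\le|A|^{1/d}+(\theta|B|)^{1/d}\big)\le\theta^{n-1}\exp\big(Cn^{(d-1)/(d+1)}\big).
\]
For balls this probability is at least $c\,\theta^{n-1}$, and it is at least $c\,\theta^{n-1}\exp(cn^{(d-1)/(d+1)})$ if $\theta\le1/2$. Consequently
\[
 \Prb(V_n\le t)\le\exp\big(Cn^{(d-1)/(d+1)}\big)\,\Prb(V_n^*\le t)\qquad\text{for every }t.
\]
Here $c,C>0$ depend only on $d$ and $K$.
\end{thm}

Our starting point is that weighting the sample by $e^{-\lambda V_n}$ produces a mixture of uniform samples from subsets of $B$. This is the two-species representation of Widom and Rowlinson~\cite{WR}. The subsets are irregular, but Theorem~\ref{mean} applies to every one of them, and so it can be used to strengthen itself. The simplest outcome involves no unspecified constants.

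\begin{thm}\label{tool}
For all $d$, $n$, $A$ and $B$ and all $\lambda\ge0$ we have
$\E(Y_ne^{-\lambda Y_n})\ge m_n\,\E e^{-\lambda Y_{n+1}}$. Hence
\[
 \E\,Y_n^{-j}\le\frac1{m_{n-1}m_{n-2}\cdots m_{n-j}}\qquad(1\le j\le n-2),
\]
with equality when $d=1$ and $A$, $B$ are intervals with $|B|\le|A|$. In particular, $\Prb(Y_n\le\theta m_k)\le\theta^{n-k}$ for $2\le k\le n$ and $\theta>0$.
\end{thm}

This idea suffices when $|B|/|A|$ is bounded. When $B$ is much larger than $A$, small holes deep inside the sumset can dominate the fluctuations. Most of the work for Theorem~\ref{main} goes into controlling these holes for an arbitrary $A$.

One would like to take $C=1$ in Theorem~\ref{main}. We have not been able to decide whether this is possible for $d\ge2$. On the torus and the line we can prove it when $|B|\le|A|$. In $\T^d$ we take $A^*$ and $B^*$ to be bands $[-r,r]\times\T^{d-1}$, as in~\cite{BBLT}.

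\begin{thm}\label{torus}
Let $A$ and $B$ be subsets of $\T^d$, or of $\R$, with $0<|B|\le|A|<\infty$. Then $\E e^{-\lambda V_n}\le\E e^{-\lambda V_n^*}$ for all $n$ and all $\lambda\ge0$.
\end{thm}

We mention some related work. Stochastic domination by balls is known for many random \emph{convex} sets; see Paouris and Pivovarov~\cite{PP}. It fails for $V_n$, as we show in Section~\ref{open}. Ghosh and Goldstein~\cite{GG} and Gieringer and Last~\cite{GL} prove concentration inequalities for covered volumes. These are centred at the mean for the given sets, and their scale is set by the volume of a whole grain. The exponent $(d+3)/(d+1)$ is familiar from random polytopes in smooth convex bodies; see Vu~\cite{Vu}. For unions of discs in the plane, den Hollander, Jansen, Koteck\'y and Pulvirenti~\cite{HJKP} prove a large deviation principle and study a correction on the scale that appears in Theorem~\ref{large}. That theorem also has discrete relatives in the enumeration of sets with small sumset, for example by Campos~\cite{Cam}.

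Section~\ref{s:tool} proves Theorem~\ref{tool}, and Section~\ref{s:balls} collects the calculations for balls. Section~\ref{s:bounded} treats bounded $|B|/|A|$ and Section~\ref{s:big} treats large $B$. These are combined in Section~\ref{s:main}. Section~\ref{s:torus} deals with the torus, and some questions are raised in Section~\ref{open}.

We may take all sets to be Borel. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $d$ unless we say otherwise, and $\asymp$ denotes equality up to such constants. We write $\chi(z)=e^z-1-z$ and
\[
 \Lambda(\lambda)=\log\E e^{\lambda(\E V_n^*-V_n)},\qquad
 \Lambda^*(\lambda)=\log\E e^{\lambda(\E V_n^*-V_n^*)}.
\]

\section{Proof of Theorem~\ref{tool}}\label{s:tool}

Let $m_n(\theta)$ and $W(\theta)$ be the values of $m_n$ and $W$ when $|B|$ is replaced by $\theta|B|$. We first note that
\begin{equation}\label{scale}
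 m_n(\theta)\ge\theta m_n\qquad(0<\theta\le1).
\end{equation}
Indeed, let $\eta=\theta^{1/d}$ and $a=|A|^{1/d}$, and for a finite set $S$ write $|A^*+S|=(a+y)^d$. Since $A^*+\eta S=\eta(A^*+S)+(1-\eta)A^*$, the Brunn--Minkowski inequality gives
\[
 |A^*+\eta S|-|A|\ge(a+\eta y)^d-a^d\ge\eta^d\big((a+y)^d-a^d\big).
\]
Now average over samples $S$ from $B^*$.

Let $\Pi$ be a Poisson process of intensity $\lambda$ in $\R^d$, independent of the $b_i$. Put
\[
 B_\Pi=\{y\in B:(A+y)\cap\Pi=\emptyset\},\qquad X=|B_\Pi|/|B|.
\]
Given the $b_i$, the event $b_1,\dots,b_n\in B_\Pi$ has probability $e^{-\lambda V_n}$. Given $\Pi$, it has probability $X^n$. Hence, for any bounded function $G$ of $b_1,\dots,b_n$,
\begin{equation}\label{mix}
 \E(Ge^{-\lambda V_n})=\E\big(X^n\,\E_{B_\Pi}G\big),
\end{equation}
where $\E_{B_\Pi}$ refers to independent uniform points of $B_\Pi$. Write $Z_n(\lambda)=\E e^{-\lambda Y_n}$. Take $G=1$ and $G=Y_n$, and apply Theorem~\ref{mean} to $A$ and $B_\Pi$. This gives
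\begin{equation}\label{key}
 Z_n=e^{\lambda|A|}\,\E X^n,\qquad
 -Z_n'=\E(Y_ne^{-\lambda Y_n})\ge e^{\lambda|A|}\,\E\big(X^nm_n(X)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{tool}]
The first assertion follows from \eqref{scale} and \eqref{key}. For $n\ge2$ we have $Y_n>0$ almost surely. Multiplying by $\lambda^{j-1}/(j-1)!$ and integrating over $\lambda>0$, we get $\E Y_n^{1-j}\ge m_n\E Y_{n+1}^{-j}$. The moment bound follows by induction on $j$. The tail bound is Markov's inequality with $j=n-k$.

For intervals with $|B|\le|A|$, the variable $Y_n$ is the range of the sample. So $Y_n/|B|$ has density $n(n-1)y^{n-2}(1-y)$ on $[0,1]$, and $m_k=\frac{k-1}{k+1}|B|$. Both sides of the moment bound then equal $\frac{n(n-1)}{(n-j)(n-j-1)}|B|^{-j}$.
\end{proof}

We shall also use \eqref{key} in the following way.

\begin{lem}\label{iterate}
Let $\gamma>0$ and $c_2,\dots,c_n\ge0$. Suppose that $m_k(\theta)\ge c_k\theta^\gamma$ for $2\le k\le n$ and $0<\theta\le1$. Then
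\[
 Z_n(\lambda)^{-\gamma}\ge\sum_{j=0}^{n-1}\frac{(\gamma\lambda)^j}{j!}\,c_nc_{n-1}\cdots c_{n-j+1}.
\]
\end{lem}
\begin{proof}
H\"older's inequality gives $\E X^{k+\gamma}\ge(\E X^k)^{1+\gamma}(\E X^{k-1})^{-\gamma}$. By \eqref{key} we therefore have $-Z_k'\ge c_kZ_k^{1+\gamma}Z_{k-1}^{-\gamma}$, that is, $(Z_k^{-\gamma})'\ge\gamma c_kZ_{k-1}^{-\gamma}$. Since $Z_1\equiv1$ and $Z_k(0)=1$, the result follows by induction.
\end{proof}

\section{Calculations for balls}\label{s:balls}

From now on $n\ge2$. Let $r_A$ and $r_B$ be the radii of $A^*$ and $B^*$, and put
\[
 \alpha=\tfrac2{d+1},\qquad\beta=\min\{1,r_A/r_B\},\qquad\rho=\beta^dn,\qquad h=\id_{A^*}*\id_{B^*}/|B|.
\]
Then $\E V_n^*=\int(1-(1-h)^n)$. Say that $x\in A^*+B^*$ has \emph{depth} $s$ if $|x|=r_A+r_B-sr$, where $r=\beta r_B$ is the smaller radius. The \emph{core} is the set of points of depth at least $2$. We have
\begin{equation}\label{lens}
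 h\asymp\beta^ds^{1/\alpha}\quad\text{for }0\le s\le2,\qquad h=\beta^d\quad\text{on the core.}
\end{equation}
Indeed, for $s\le1$ the lens $B^*\cap(x-A^*)$ consists of two caps, of heights $t_1+t_2=sr$. The squared radius of their common base is $t_1(2r_A-t_1)=t_2(2r_B-t_2)\asymp sr^2$. Each cap lies between a cone and a cylinder on this base, so the lens has volume $\asymp s^{(d+1)/2}r^d$. The range $1\le s\le2$ follows by monotonicity.

Since $W\asymp\max\{r_A,r_B\}^{d-1}r_B$, the volume element at depth $s$ is at most $C\beta W\,ds$. It is at least $c\beta W\,ds$ when $s\le1$. Also, either $h=1$ on the core or the core has volume at most $|B|\le W$. Integrating with the help of \eqref{lens}, we find that
\begin{equation}\label{upper}
 W-m_n=\int_{A^*+B^*}(1-h)^n\le CW\rho^{-\alpha},\qquad
 m_n-m_{n-1}=\int h(1-h)^{n-1}\le\frac{CW\rho^{-\alpha}}n.
\end{equation}

Suppose that $\rho\ge1/K$, where $K\ge1$. Choose $s_0=c\rho^{-\alpha}\le1$ so that $nh\le1/2$ on the set $R$ of points of depth at most $s_0$. Then, with constants depending on $d$ and $K$,
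\begin{equation}\label{rim}
 \int_R(1-h)^n\ge c\beta W\rho^{-\alpha},\qquad\int_Rh(1-h)^{n-1}\ge c\beta W\rho^{-\alpha}/n.
\end{equation}
If $|B|\le K|A|$ then $\beta^d\ge1/K$. As $m_1=0$, in this case we obtain, with constants depending on $d$ and $K$,
\begin{equation}\label{comparable}
 W-m_n\asymp Wn^{-\alpha},\qquad m_n-m_{n-1}\le CWn^{-1-\alpha},\qquad m_n\ge m_2\ge cW.
\end{equation}
Finally, if all the points fall in $\eta B^*$ then $V_n^*-|A|\le\eta W$. So for any volumes
\begin{equation}\label{shrink}
 \Prb(V_n^*-|A|\le\eta W)\ge\eta^{dn}\qquad(0<\eta\le1).
\end{equation}

Our main source of lower bounds for $\Lambda^*$ is a change of measure. We write $\langle\cdot\rangle$ for the average over $y\in B^*$.

\begin{lem}\label{tilt}
Let $1\le k\le n$. Let $U$ be the complement of the union of the first $n-k$ random translates of $A^*$, and set
\[
 \Delta(y)=\int_{U\cap(A^*+y)}(1-h)^{k-1},\qquad\bar\Delta=\langle\Delta\rangle=\int_Uh(1-h)^{k-1}.
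\]
Then $\Lambda^*(\lambda)\ge k\,\E\log\big(1+\big\langle\chi(\lambda(\bar\Delta-\Delta))\big\rangle\big)$.
\end{lem}
\begin{proof}
Condition on $U$. Let $\zeta=\langle e^{\lambda(\bar\Delta-\Delta)}\rangle=1+\langle\chi(\lambda(\bar\Delta-\Delta))\rangle$ and $f=e^{\lambda(\bar\Delta-\Delta)}/\zeta$. Let $\E_f$ denote expectation when the last $k$ points have density $f$ with respect to the uniform law. By the concavity of $1-(1-h)^k$ in $h$,
\[
 \E_fV_n^*\le\E(V_n^*\mid U)+k\langle f(\Delta-\bar\Delta)\rangle.
\]
Jensen's inequality now gives
\[
 \log\E(e^{-\lambda V_n^*}\mid U)\ge-\lambda\E_fV_n^*-k\langle f\log f\rangle\ge-\lambda\E(V_n^*\mid U)+k\log\zeta.
\]
Average over $U$ and use Jensen's inequality again.
\end{proof}

\begin{lem}\label{boundary}
If $\rho$ is sufficiently large in terms of $d$ and $0\le\lambda W\le n$, then $\Lambda^*(\lambda)\ge c\lambda^2\beta\rho^{-\alpha}W^2/n$.
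\end{lem}
\begin{proof}
Take $k=n$ in Lemma~\ref{tilt} and $K=1$ in \eqref{rim}. The outer shell of $B^*$ of width $s_0r$ is a fraction $q\asymp\beta\rho^{-\alpha}$ of $B^*$. It contains $B^*\cap(x-A^*)$ for each $x\in R$, so by \eqref{rim} the average of $\Delta$ over the shell is at least $cW/n$. By \eqref{upper}, $\bar\Delta$ is at most half of this when $\rho$ is large. Since $\chi$ is convex and non-negative,
\[
 \Lambda^*(\lambda)\ge n\log\big(1+q\chi(-c\lambda W/n)\big)\ge cnq(\lambda W/n)^2.\qedhere
\]
\end{proof}

\section{Derivation of Corollary~\ref{tail} and Theorem~\ref{large}}\label{s:bounded}

In this section $|B|\le K|A|$, and constants may depend on $K$.

\begin{lem}\label{bounded}
Let $\sigma^2=W^2n^{-1-\alpha}$. For $0\le\lambda W\le n/4$ we have $\Lambda(\lambda)\le C\lambda^2\sigma^2$ and $\Lambda^*(\lambda)\ge c\lambda^2\sigma^2$.
\end{lem}
\begin{proof}
Let $J$ be a Poisson variable with mean $\mu=\lambda m_n\le n/4$. By \eqref{scale} we may apply Lemma~\ref{iterate} with $\gamma=1$ and $c_k=m_k$. By \eqref{comparable}, $m_n/m_{n-i}\le1+Cin^{-1-\alpha}$ for $i\le n/2-1$. Hence
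\[
 e^{-\Lambda(\lambda)}=\frac{e^{-\mu}}{Z_n}\ge\E\Big(\id_{J\le n/2}\prod_{0\le i<J}\frac{m_{n-i}}{m_n}\Big)
 \ge\E\Big(\id_{J\le n/2}\,e^{-CJ(J-1)n^{-1-\alpha}}\Big).
\]
Now $\E J(J-1)=\mu^2$, so $\Prb(J>n/2)\le8\mu^2/n^2\le1/2$. Jensen's inequality, conditionally on $J\le n/2$, gives $\Lambda(\lambda)\le16\mu^2n^{-2}+C\mu^2n^{-1-\alpha}$. This proves the first bound.

The second bound is Lemma~\ref{boundary} unless $n\le C$. In that case \eqref{comparable} and \eqref{shrink} show that $\E V_n^*-V_n^*\ge m_n/2$ with probability at least $c$. Thus $e^{\Lambda^*(\lambda)}\ge1+c\chi(\lambda m_n/2)$, which suffices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tail}]
The upper bound follows from Lemma~\ref{bounded} and Markov's inequality, with $\lambda W=c\min\{tn^{1+\alpha},n\}$.

For the lower bound, put $\xi=\E V_n^*-V_n^*$ and $u=t^2n^{1+\alpha}\ge1$, and let $M$ be a large constant. If $t\le n^{-\alpha}/(8M)$, take $\lambda W=Mtn^{1+\alpha}$. Then $\Lambda^*(\lambda)\ge cM^2u\ge\lambda tW+1$. By the Paley--Zygmund inequality and the upper bound in Lemma~\ref{bounded},
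\[
 \Prb(\xi\ge tW)\ge\Prb\big(e^{\lambda\xi}\ge\tfrac12\E e^{\lambda\xi}\big)\ge\tfrac14e^{-\Lambda^*(2\lambda)}\ge e^{-Cu}.
\]
If $t>n^{-\alpha}/(8M)$ then $I\asymp tn$. Use \eqref{shrink} with $\eta=m_n/W-t$, noting that $\eta\ge c$ and $1-\eta\le Ct$ by \eqref{comparable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
The event in question is $Y_n\le W(\theta)$. The function $W(\tau)$ is a positive combination of the powers $\tau^{i/d}$, $1\le i\le d$. By the weighted AM--GM inequality there is a $\gamma\in[1/d,1]$ such that $W(\tau)\ge W(\theta)(\tau/\theta)^\gamma$ for all $\tau>0$. By \eqref{comparable}, $m_k(\tau)\ge W(\tau)\exp(-Ck^{-\alpha})$ for $k\ge2$ and $\tau\le1$. So Lemma~\ref{iterate} applies with $c_k=W(\theta)\theta^{-\gamma}\exp(-Ck^{-\alpha})$. Keep only the last term of the sum, and choose $\lambda$ with $\gamma\lambda W(\theta)=n-1$. Then
\[
 Z_n^{-\gamma}\ge\frac{(n-1)^{n-1}}{(n-1)!}\,\theta^{-\gamma(n-1)}e^{-Cn^{1-\alpha}}
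 \ge\big(e^{\lambda W(\theta)}\theta^{1-n}\big)^\gamma e^{-C'n^{1-\alpha}}.
\]
As $\Prb(Y_n\le W(\theta))\le e^{\lambda W(\theta)}Z_n$, the upper bound follows.

The ball $B^*$ contains at least $c/\theta$ disjoint balls of volume $\theta|B|$. For balls the event holds if all the points fall in one of these, which gives the bound $c\,\theta^{n-1}$.

If $\theta\le1/2$, use balls of volume $\tau|B|$ instead, where $\tau=(1+\eta)\theta$ and $\eta=cn^{-\alpha}$. For small $c$, \eqref{comparable} gives
\[
 m_n(\tau)\le(1-2\eta)W(\tau)\le(1-\eta)W(\theta).
\]
Given that all the points fall in one such ball, the event has probability at least $\eta$, by Markov's inequality. Its probability is therefore at least $c\eta\tau^{n-1}\ge c\,\theta^{n-1}\exp(cn^{1-\alpha})$.

The last assertion follows by comparing the upper and lower bounds, since it is trivial unless $|A|<t<|A^*+B^*|$.
\end{proof}

\section{Passing to large $B$}\label{s:big}

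In this section $d\ge2$. We scale so that $|A|=1$, and assume that $N=|B|$ exceeds a large constant $N_0(d)$. Thus $\rho=n/N$, $N\le W\le2^dN$, $h\le1/N$ and $\int h=1$. We fix a sufficiently large constant $\rho_0=\rho_0(d)$. Write
\[
 u_E=\id_A*\id_E,\qquad u^*=\id_{A^*}*\id_{B^*}.
\]
We use the Riesz--Sobolev inequality (see \cite[Theorem~3.7]{LL}). It states that $\int_G\id_A*\id_E\le\int_{G^*}\id_{A^*}*\id_{E^*}$ for sets of finite volume.

\begin{lem}\label{riesz}
Let $|E|=\theta N$ with $0\le\theta\le1$. If $\Psi$ is smooth and convex on $[0,1]$ with $\Psi(0)=0$, then $\int\Psi(u_E)\le\theta\int\Psi(u^*)$. This holds for every $N>0$.
\end{lem}
\begin{proof}
We may assume that $\theta>0$. There is equality for linear $\Psi$, so it is enough to treat $\Psi(u)=(u-s)_+$ with $s>0$. Let $G=\{u_E>s\}$, $\eta=\theta^{1/d}$ and $H=G^*/\eta$. Since $\id_H*\id_{B^*}$ is radially non-increasing,
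\[
 \int_Gu_E\le\int_{A^*}\id_{G^*}*\id_{\eta B^*}=\theta\int_{A^*}(\id_H*\id_{B^*})(y/\eta)\,dy\le\theta\int_Hu^*.
\]
Subtracting $s|G|=\theta s|H|$ gives the result.
\end{proof}

We begin with sparse samples, for which the relevant quantity is the overlap between the translates.

\begin{lem}\label{sparse}
If $\rho\le\rho_0$ then, for all $\lambda\ge0$,
\[
 \Lambda(\lambda)\le n\min\{\rho\chi(\lambda),\lambda\},\qquad\Lambda^*(\lambda)\ge cn\log\big(1+c\rho\chi(c\lambda)\big).
\]
\end{lem}
\begin{proof}
Let $\Psi(z)=nz-1+(1-z)^n$ and $\omega=n-\E V_n^*=\int\Psi(h)$. Then $\omega\le\binom n2\int h^2\le n\rho$. Since $\Psi''$ is non-increasing on $[0,1]$, so is $\Psi(z)/z^2$. For a sample from a set $E$ of volume $\theta N\le N$, Lemma~\ref{riesz} therefore gives
\[
 \E_E(n-V_n)=\int\Psi\Big(\frac{u_E}{\theta N}\Big)\le\theta^{-2}\int\Psi\Big(\frac{u_E}N\Big)\le\frac\omega\theta.
\]
By \eqref{mix},
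\[
 \E\big((n-V_n)e^{-\lambda V_n}\big)\le\omega\E X^{n-1}=\omega\E e^{-\lambda V_{n-1}}\le\omega e^\lambda\E e^{-\lambda V_n}.
\]
Thus $\Lambda'(\lambda)\le\omega(e^\lambda-1)$, and so $\Lambda(\lambda)\le n\rho\chi(\lambda)$. Trivially $\Lambda(\lambda)\le n\lambda$.

For the lower bound, put $l=\max\{1,\lfloor n/(4\rho_0)\rfloor\}$, so that $l\asymp n$ and $l\le\min\{n/2,N/4\}$. Apply Lemma~\ref{tilt} with $k=n-l$. We always have $\bar\Delta\ge(1-1/N)^n(1-l/N)\ge2\delta$, for some constant $\delta>0$. On the other hand, $\Delta(y)\le\delta$ whenever $y$ is within a small constant distance of one of the first $l$ points. The fraction $p$ of such $y\in B^*$ satisfies $p\le l/N$ and $\E p\ge1-(1-c/N)^l\ge cl/N$. By concavity in $p$,
\[
 \Lambda^*(\lambda)\ge k\,\E\log\big(1+p\chi(\delta\lambda)\big)\ge cn\log\big(1+(l/N)\chi(\delta\lambda)\big).\qedhere
\]
\end{proof}

For dense samples there are two contributions, one from the boundary and one from the holes.

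\begin{lem}\label{dense}
Suppose that $\rho\ge\rho_0$, and let $\sigma^2=N^{1-1/d}\rho^{-1-\alpha}+Ne^{-\rho}\rho^{-d}$. For $0\le\lambda\le c\rho$ we have $\Lambda(\lambda)\le C\lambda^2\sigma^2$ and $\Lambda^*(\lambda)\ge c\lambda^2\sigma^2$.
\end{lem}

\begin{proof}[Proof of the lower bound]
Lemma~\ref{boundary} accounts for the first term of $\sigma^2$. That term is the larger one if $\rho>\log N$, so assume that $\rho\le\log N$. Apply Lemma~\ref{tilt} with $k=\lceil N\rceil$, for which $(1-h)^{k-1}\ge1/4$.

Call a point $x$ with $|x|\le r_B-2r_A$ \emph{empty} if the ball of radius $r_A/\rho$ about it lies in $U$. This has probability at least $(1-(1+1/\rho)^d/N)^n\ge ce^{-\rho}$. Given that $x$ is empty, each point of the core at distance more than $3r_A$ from $x$ lies in $U$ with probability at most $(1-1/N)^{n-k}\le e^{2-\rho}$. The other points of $A^*+B^*$ have volume at most $CN^{1-1/d}$. So the conditional mean of $\bar\Delta$ is at most
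\[
 e^{2-\rho}+CN^{-1/d}\le Ce^{-\rho/d}\le\rho^{-d}/16.
\]
Hence the event $\Omega=\{\bar\Delta\le\rho^{-d}/8\}$ has conditional probability at least $1/2$. Let $\xi(y)\le1$ be the volume of the empty points within distance $r_A/2$ of $y$. By Fubini's theorem, $\E(\id_\Omega\langle\xi\rangle)\ge ce^{-\rho}$.

If $\xi(y)>0$ then $\Delta(y)\ge\frac14\max\{\rho^{-d},\xi(y)\}$. Also $\chi(-z)\ge\frac13z\min\{z,1\}$ for $z\ge0$. So on $\Omega$ we have $\chi(\lambda(\bar\Delta-\Delta))\ge c\lambda^2\rho^{-d}\xi$. Since $\lambda^2\rho^{-d}\le1$, Lemma~\ref{tilt} gives $\Lambda^*(\lambda)\ge cN\lambda^2\rho^{-d}e^{-\rho}$.
\end{proof}

For the upper bound we estimate the moments of the uncovered volume one point at a time, in the spirit of Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR}. A potential function will keep track of the effect of the earlier points.

A finite sequence $x_1,\dots,x_j$ determines disjoint \emph{pieces}
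\[
 P_i=\big(B\cap(x_i-A)\big)\setminus(P_1\cup\dots\cup P_{i-1}).
\]
Let $T$ be their union, and write $u=u_B$, $t=u_T$ and $v=u_{B\setminus T}=u-t$. Appending a point $x$ creates a piece of volume $v(x)$. For a function $\Theta$ of the sequence, let $\partial_x\Theta$ be its increase when $x$ is appended. Finally, put $\varphi_0(z)=(1-z/N)^n$, and let $U_D=|D\setminus(A+\{b_1,\dots,b_n\})|$.

\begin{lem}\label{potential}
Let $D$ be a bounded set, $\mu\ge0$ and $M\in\R$. Let $\Theta$ be a measurable function of finite sequences in $D$ that vanishes on the empty sequence and has bounded non-negative increments. Suppose that for every sequence
\begin{equation}\label{drift}
 \int_D\varphi_0(v(x))\,e^{\mu\partial_x\Theta}\,dx\le M+\Theta.
\end{equation}
Then $\E e^{\mu U_D}\le e^{\mu M}$.
\end{lem}
\begin{proof}
We have $\E U_D^j=\int_{D^j}(1-|T|/N)^n\le\int_{D^j}\prod_i\varphi_0(|P_i|)$. For $0\le s\le\mu$ put
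\[
 \Phi(s)=\sum_{j\ge0}\frac{s^j}{j!}\int_{D^j}e^{(\mu-s)\Theta}\prod_{i=1}^j\varphi_0(|P_i|).
\]
Then $\Phi(0)=1$ and $\Phi(\mu)\ge\E e^{\mu U_D}$. As $\Theta=O(j)$, we may differentiate term by term. After shifting the index, the effect is to multiply each integrand by $\int_D\varphi_0(v(x))e^{(\mu-s)\partial_x\Theta}\,dx-\Theta$, which is at most $M$. Hence $\Phi'\le M\Phi$.
\end{proof}

\begin{proof}[Proof of the upper bound in Lemma~\ref{dense}]
We may approximate $A$ and $B$ in measure by bounded sets of the same volumes, and the laws of $V_n$ then converge. So assume that $A+B$ lies in a ball $Q$. Put $\mu=2\lambda$ and
\[
 \varphi(z)=\varphi_0(z)\exp\big(L\mu z(1-z+\rho^{-d})\big)\qquad(0\le z\le1),
\]
where $L=L(d)$ is large. We take $\mu/\rho$ small enough in terms of $d$ and $L$; in particular $L\mu\le\rho/10$. With $q=n/(N-z)\ge\rho$ we have $(\log\varphi)'\le-4q/5$ and $(\log\varphi)''\ge-q^2/n-q/5$. Thus $\varphi$ is decreasing and convex, and $\varphi(z)\le e^{-\rho z/2}$. Set
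\[
 D_2=\{u\ge0.9\},\qquad D_1=Q\setminus D_2,\qquad M_2=\int_{D_2}\varphi(u),\qquad E_\varphi=\int(1-\varphi(u^*)).
\]
We shall prove that
\begin{equation}\label{two}
 \E e^{\mu U_{D_1}}\le e^{\mu(|Q|-E_\varphi-M_2)}\qquad\text{and}\qquad\E e^{\mu U_{D_2}}\le e^{\mu M_2}.
\end{equation}

Let us first see that this is enough. As $U_{D_1}+U_{D_2}=|Q|-V_n$, the Cauchy--Schwarz inequality gives $\E e^{-\lambda V_n}\le e^{-\lambda E_\varphi}$. Therefore
\[
 \Lambda(\lambda)\le\lambda\int\big(\varphi(u^*)-\varphi_0(u^*)\big)\le2L\lambda^2\int u^*(1-u^*+\rho^{-d})\varphi(u^*).
\]
On the core $u^*=1$, and $\varphi(1)\le2e^{-\rho}$, so the core contributes at most $2Ne^{-\rho}\rho^{-d}$ to the last integral. By \eqref{lens}, the rest contributes at most
\[
 CN^{1-1/d}\int_0^2s^{1/\alpha}\exp(-c\rho s^{1/\alpha})\,ds\le CN^{1-1/d}\rho^{-1-\alpha},
\]
as required.

\smallskip\noindent\emph{The set $D_1$.}
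Take $\Theta=2^d|T|$, so that $\partial_x\Theta=2^dv(x)$. On $D_1$ we have $v\le0.9$, and so $\varphi_0(v)e^{\mu\partial_x\Theta}\le\varphi(v)$ if $L\ge10\cdot2^d$. Since $E_\varphi\le2^dN$, Lemma~\ref{riesz} gives
\[
 \int_Q(1-\varphi(v))\ge(1-|T|/N)E_\varphi\ge E_\varphi-\Theta.
\]
Also $\int_{D_2}\varphi(v)\ge M_2$, as $v\le u$. Thus \eqref{drift} holds on $D_1$ with $M=|Q|-E_\varphi-M_2$. This proves the first half of \eqref{two}.

\smallskip\noindent\emph{A potential for $D_2$.}
Let $g(z)=|A\cap(A+z)|$ and $\kappa=g/(1-g)$; these are even functions. There is a constant $C_1=C_1(d)$ such that
\begin{equation}\label{cov}
 \kappa_0:=\int\kappa\le C_1,\qquad\frac52\int ge^{-\rho(1-g)/4}\le(C_1-1)\rho^{-d}.
\end{equation}
Indeed, both integrands are convex functions of $g=u_{-A}$ that vanish at $0$. By Lemma~\ref{riesz} with $N=\theta=1$, and monotone convergence, it is enough to check \eqref{cov} for a ball. There $1-g(z)\asymp\min\{|z|,1\}$ and $g$ has bounded support, so \eqref{cov} holds because $d\ge2$.

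Call an index $i$ a \emph{leader} if $|P_i|>1/2$. Let $\ell$ be the number of leaders, and let $F$ be the union of the other pieces. For a leader $i$ put
\[
 \eps_i(z)=1-\big|(P_i+z)\cap\big((B\setminus T)\cup P_i\big)\big|,
\]
and define
\[
 \Theta=4|F|+C_1\rho^{-d}\ell+5\Sigma,\qquad
 \Sigma=\sum_{i\text{ a leader}}\int\kappa(z)\id_{D_2}(x_i+z)\eps_i(z)\,dz.
\]
If we append $x$, with piece $P$, then each existing $\eps_i(z)$ increases by $|(P_i+z)\cap P|$. Since the pieces are disjoint, these increases sum to at most
\begin{equation}\label{incr}
 |(T+z)\cap P|\le\min\{v(x),\,t(x-z)\}.
\end{equation}
In particular, $\Theta$ has bounded non-negative increments. We verify \eqref{drift} with $M=M_2$ by splitting $D_2$ in two.

\smallskip\noindent\emph{Points $x\in D_2$ with $v(x)\le1/2$.}
By \eqref{incr} we have $\partial_x\Theta\le Cv(x)$, so the integrand in \eqref{drift} is at most $e^{-\rho v(x)/2}$. As $t(x)\ge0.4$,
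\begin{equation}\label{cover}
 1\le\frac52\Big(u_F(x)+\sum_{i\text{ a leader}}g(x-x_i)\Big).
\end{equation}
Let $i$ be a leader and $z=x-x_i$. Since $P_i+z\subseteq x-A$, we have $1-\eps_i(z)\le v(x)+g(z)$. So one of $v(x)$ and $\eps_i(z)$ is at least $(1-g(z))/2$, and
\[
 e^{-\rho v(x)/2}\le e^{-\rho(1-g(z))/4}+\frac{2\eps_i(z)}{1-g(z)}.
\]
Multiply \eqref{cover} by $e^{-\rho v(x)/2}$, integrate, and use \eqref{cov}. We find that these points contribute at most
\begin{equation}\label{follow}
 \tfrac52|F|+(C_1-1)\rho^{-d}\ell+5\Sigma.
\end{equation}

\smallskip\noindent\emph{Points $x\in D_2$ with $v(x)>1/2$.}
The sets $P+z$ and $(B\setminus T)\cap(x+z-A)$ both lie in $x+z-A$, and have volumes $v(x)$ and $v(x+z)$. So the new leader has $\eps(z)\le(1-v(x))+(1-v(x+z))$. Put $f=(1-u)\id_{D_2}$. Together with \eqref{incr}, this gives $\partial_x\Theta\le\Gamma(x)+\Gamma_T(x)$, where
\[
 \Gamma=C_1\rho^{-d}+5\kappa_0f+5\kappa*f,\qquad\Gamma_T=5\kappa_0t+10\kappa*t.
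\]
Both functions are at most $C$, so $e^{\mu(\Gamma+\Gamma_T)}\le e^{\rho/4}$. On $[1/2,1]$ we have $\varphi_0\le e^{-\rho/2}$ and $|\varphi_0'|\le2\rho e^{-\rho/2}$. By the mean value theorem,
\[
 \varphi_0(v)e^{\mu\partial_x\Theta}\le\varphi_0(u)e^{\mu\Gamma}+2\rho e^{-\rho/4}(t+\Gamma_T).
\]
The last term integrates to at most $C\rho e^{-\rho/4}|T|\le\rho^{-d}(|F|+\ell)$, since $\rho\ge\rho_0$.

For the other term, Jensen's inequality gives
\[
 e^{5\mu(\kappa*f)(x)}\le\kappa_0^{-1}\int\kappa(z)e^{5\mu\kappa_0f(x+z)}\,dz.
\]
The functions $G=\id_{D_2}\varphi_0(u)e^{5\mu\kappa_0f}$ and $H=e^{5\mu\kappa_0f}-1$ vanish off $D_2$, and on $D_2$ both increase with $f$. Their superlevel sets are therefore nested, which implies that $\int G(x)H(x+z)\,dx\le\int GH$ for every $z$. Hence, for $L$ large,
\[
 \int_{D_2}\varphi_0(u)e^{\mu\Gamma}\le\int_{D_2}\varphi_0(u)\exp\big(\mu(C_1\rho^{-d}+10\kappa_0(1-u))\big)\le M_2.
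\]
So these points contribute at most $M_2+\rho^{-d}(|F|+\ell)$. Adding \eqref{follow} gives at most $M_2+\Theta$. Lemma~\ref{potential} now yields the second half of \eqref{two}.
\end{proof}

\section{Derivation of Theorem~\ref{main}}\label{s:main}

We must show that $\Lambda(\lambda)\le\Lambda^*(C\lambda)$. The case $n=1$ is trivial, and we may scale so that $|A|=1$. The function $\Lambda^*$ is convex with derivative $0$ at the origin, so it is non-decreasing for $\lambda\ge0$. It is therefore enough to find a constant in each of finitely many cases.

Suppose first that either $|B|\le N_0$, or $|B|>N_0$ and $\rho\ge\rho_0$. Then $m_n\ge cW$, by \eqref{comparable} or \eqref{upper}. By Lemma~\ref{bounded} or Lemma~\ref{dense}, there are $\sigma$ and a constant $c_0$ such that
\[
 \Lambda(\lambda)\le C\lambda^2\sigma^2\quad\text{and}\quad\Lambda^*(\lambda)\ge c\lambda^2\sigma^2\qquad\text{for }\lambda W\le c_0n.
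\]
Thus, for a large constant $M$, we have $\Lambda(\lambda)\le\Lambda^*(M\lambda)$ whenever $\lambda W\le c_0n/M$. For larger $\lambda$ we have $n\le C\lambda m_n$. Then \eqref{shrink}, with $\eta=m_n/(2W)$, shows that for a large constant $M'$
\[
 \Lambda^*(M'\lambda)\ge M'\lambda m_n/2-Cn\ge\lambda m_n\ge\Lambda(\lambda).
\]
The last step holds because $V_n\ge|A|$.

Now suppose that $|B|>N_0$ and $\rho<\rho_0$, and put $z=\rho\chi(\lambda)$. For $y\ge0$ we have $\frac12y^2e^{y/3}\le\chi(y)\le\frac12y^2e^y$. So by Lemma~\ref{sparse} there is a constant $c_1$ with the following property: for every $M$ there is a $C=C(d,M)$ such that
\[
 \Lambda^*(C\lambda)\ge c_1n\log(1+Mze^{M\lambda}).
\]
Take $M=2/c_1$. The right-hand side is at least $nz$ if $Mz\le1$, and at least $n\lambda$ otherwise. In both cases it is at least $\Lambda(\lambda)$, by Lemma~\ref{sparse}. This completes the proof.\qed

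\section{Proof of Theorem~\ref{torus}}\label{s:torus}

The Riesz--Sobolev inequality also holds in $\T^d$, with bands in place of balls~\cite{CI}. As in Lemma~\ref{riesz}, it implies that $\int\psi(\id_D*\id_E)\le\int\psi(\id_{D^*}*\id_{E^*})$ for convex $\psi$.

Let $a=|A|$, and take $D$ to be the complement of $A$. Let $|E|=v\le a$ and $y=\min\{v,1-a\}$. Evaluating the integral for bands, we get
\[
 \int_{\T^d}\psi\big(|E\setminus(x-A)|\big)\,dx\le(\mathcal P\psi)(v):=|1-a-v|\,\psi(y)+2\int_0^y\psi+(a-v)\psi(0).
\]
If $\psi$ is convex and continuously differentiable on $[0,a]$, then so is $\mathcal P\psi$. Indeed,
\[
 (\mathcal P\psi)'(v)=\psi(y)+(1-a-y)\psi'(y)-\psi(0),
\]
and the height at $1-a$ of the tangent to $\psi$ at $y$ is non-decreasing for $y\le1-a$. Starting from $\psi(v)=v^n$ and integrating out one variable at a time, we obtain
\[
 \E(1-V_n)^j=|B|^{-n}\int\Big|B\setminus\bigcup_{i\le j}(x_i-A)\Big|^n\,dx_1\cdots dx_j\le|B|^{-n}(\mathcal P^j\psi)(|B|).
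\]
For bands every step is an equality, because removing an arc of length $a$ from an arc that is no longer leaves at most one arc. Hence $\E(1-V_n)^j\le\E(1-V_n^*)^j$ for all $j$. Summing the series for $e^{\lambda(1-V_n)}$ proves the theorem for $\T^d$.

Bounded subsets of $\R$ can be scaled into a short arc of $\T$, and general subsets follow by approximation.\qed

\section{Open problems}\label{open}

The question we would most like to see answered is whether Theorem~\ref{main} holds with $C=1$. In other words, is $\E e^{-\lambda V_n}\le\E e^{-\lambda V_n^*}$ always? Our method replaces $B_\Pi$ by a ball, and for $d\ge2$ this loses something even when $A$ and $B$ are themselves balls.

One cannot ask for $\Prb(V_n\le t)\le\Prb(V_n^*\le t)$ for every $t$. Let $B$ be the unit ball, and let $A=\{x:\eta\le|x|\le(1+\eta^d)^{1/d}\}$ with $\eta>0$ small, so that $|A|=|B|$. Then $|A\cap(A+z)|$ is continuous and positive for $|z|\le2$. Hence there is a $\delta>0$ such that $V_2\le2|A|-\delta$ always. But $V_2^*>2|A|-\delta$ with positive probability. How far can the factor in the last inequality of Theorem~\ref{large} be reduced?

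Finally, the case $d=1$ is not complete. There Lemma~\ref{bounded} and the argument of Section~\ref{s:main} give the inequality of Theorem~\ref{main}, but with a constant that depends on an upper bound for $|B|/|A|$. The first integral in \eqref{cov} diverges on the line, and we have not removed this dependence.

\begin{thebibliography}{99}

\bibitem{BBLT}
Balister, P., B. Bollob\'as, I. Leader and M. Tiba,
Random translates in Minkowski sums,
\texttt{arXiv:2309.00103} (2023).

\bibitem{Cam}
Campos, M.,
On the number of sets with a given doubling constant,
\texttt{arXiv:1811.05793} (2018).

\bibitem{CI}
Christ, M. and M. Iliopoulou,
Inequalities of Riesz--Sobolev type for compact connected abelian groups,
\emph{Amer. J. Math.} \textbf{144} (2022) 1367--1435.

\bibitem{GG}
Ghosh, S. and L. Goldstein,
Concentration of measures via size biased couplings,
\texttt{arXiv:0906.3886} (2009).

\bibitem{GL}
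Gieringer, F. and G. Last,
Concentration inequalities for measures of a Boolean model,
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{15} (2018) 151--166.

\bibitem{HJKP}
den Hollander, F., S. Jansen, R. Koteck\'y and E. Pulvirenti,
The Widom--Rowlinson model: mesoscopic fluctuations for the critical droplet,
\texttt{arXiv:1907.00453} (2019, revised 2026).

\bibitem{JOR}
Janson, S., K. Oleszkiewicz and A. Ruci\'nski,
Upper tails for subgraph counts in random graphs,
\emph{Israel J. Math.} \textbf{142} (2004) 61--92.

\bibitem{LL}
Lieb, E.H. and M. Loss,
\emph{Analysis}, 2nd edition, Amer. Math. Soc. (2001).

\bibitem{PP}
Paouris, G. and P. Pivovarov,
Randomized isoperimetric inequalities,
\texttt{arXiv:1607.00519} (2016).

\bibitem{Vu}
Vu, V.H.,
Sharp concentration of random polytopes,
\emph{Geom. Funct. Anal.} \textbf{15} (2005) 1284--1318.

\bibitem{WR}
Widom, B. and J.S. Rowlinson,
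New model for the study of liquid--vapor phase transitions,
\emph{J. Chem. Phys.} \textbf{52} (1970) 1670--1684.

\end{thebibliography}
\end{document}
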